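\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[Divisible sandpiles on cones]{Sharp tests for the stabilisation of divisible sandpiles on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine, Murugan, Peres and Ugurcan \cite{LMPU} conjectured that the divisible sandpile with mass $m$ on the planar cone $\{|x_2|\le ax_1\}$, $0<a\le1$, stabilises exactly when $2ma/(1+a^2)\le1$. They also asked for tests that tell stabilising configurations from exploding ones. We prove the conjecture and find the threshold for round cones in every dimension. More generally, for every nonnegative configuration on $\Z^d$ with an angular density, we identify the threshold as the value of a variational problem on the sphere. We then study radial perturbations of critical profiles with rotational symmetry. Under mild regularity assumptions, such a sandpile stabilises if and only if an explicit Sturm--Liouville equation is non-oscillatory. For example, a critical planar cone with $a\le1$ can carry a relative excess $c/\log^2|x|$ precisely when $c\le\pi^2/32$.
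\end{abstract}

\maketitle

\section{Introduction}

In the divisible sandpile, each site of a graph carries a real amount of mass. A site with mass above $1$ topples: it shares its surplus equally among its neighbours. Levine and Peres \cite{LP} introduced the model and showed that a point mass on $\Z^d$ spreads over a ball. When the total mass is infinite, there are two possibilities. Either every site emits a finite amount of mass, and the configuration \emph{stabilises}, or every site emits an infinite amount, and it \emph{explodes}.

Levine, Murugan, Peres and Ugurcan \cite{LMPU} studied this dichotomy for i.i.d.\ masses on vertex-transitive graphs, where the transition takes place at mean $1$. Bou-Rabee, Peres and Sava-Huss \cite{BPS} treated graphs of bounded degree through an optimal stopping problem for random walk in random scenery. Quantitative results on explosion are in \cite{BP}.

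For inhomogeneous configurations, the mean density does not determine the outcome. Consider the planar cones
\[
 \mathcal C_a=\{x\in\Z^2: x_1\ge0,\ |x_2|\le ax_1\},\qquad 0<a\le1.
\]
It is shown in \cite{LMPU} that $m\1_{\mathcal C_1}$ explodes for every $m>1$, although three quarters of the plane are empty. It is also shown there that $m\1_{\mathcal C_a}$ stabilises if $2ma/(1+a^2)\le1$, and that $x_1\1_{\{x_1>0,\,x_2=0\}}$ stabilises. The authors conjectured that these last two results are sharp. They also posed the problem of finding series tests, or other criteria, for stabilisation on $\Z^d$.

We prove both parts of the conjecture in Theorem~\ref{thm-cones}, which also gives the threshold for round cones in all dimensions. It follows from two tests. Theorem~\ref{thm-angular} applies to any nonnegative configuration whose mass has a limiting density in each sector. It gives a number $\Lambda$ such that the configuration stabilises if $\Lambda<1$ and explodes if $\Lambda>1$. Theorem~\ref{thm-window} concerns the case $\Lambda=1$. For regular radial perturbations of a symmetric profile, it gives a necessary and sufficient condition in terms of an ordinary differential equation. We do not treat configurations without an angular density, or critical profiles without symmetry.

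In the plane, the first test has a counterpart in complex analysis. Zero sets of entire functions with an angular density are studied through trigonometrically convex functions \cite{Levin}, and the associated uniqueness problems are treated in \cite{Kh,ALS,Ko1,Ko3}. Our test functions for $d=2$ are the nonnegative trigonometrically convex functions of order two, and the duality we use is in the spirit of \cite{Kh}. The cone that governs the threshold is also familiar. It is the narrowest round cone from which Brownian motion has infinite mean exit time \cite{Bu}. In the plane it is a right angle, which is the critical angle for corners in Hele-Shaw flow \cite{KLV,Sakai}.

Here is an informal explanation of the differential equation. The odometer of a cone grows quadratically. At the threshold, the toppled region is approximately the cone on which a quadratic harmonic polynomial is positive. The Green function of that cone decays like $|x|^{-d}$, so all dyadic shells contribute on the same scale to the odometer at the origin. Now add a small relative excess $\eps(t)$ at distance $e^t$. This widens the toppled region by a small angle, proportional to some $B(t)$. A wider cone has a more slowly decaying Green function, so it is more sensitive to distant mass. The feedback leads to a Riccati equation $B'+B^2+\kappa_d\eps=0$, and explosion corresponds to the absence of a solution on a half-line.

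Section~\ref{sec-not} introduces the model and the objects on the sphere that enter the tests. The results are stated in Section~\ref{sec-res} and proved in Section~\ref{sec-proofs}.

\section{Notation and definitions}\label{sec-not}

Throughout, $d\ge2$, $o$ is the origin and $|\cdot|$ is the Euclidean norm. The unit sphere $\Sp\subset\R^d$ has surface measure $\mathrm d\omega$ and Laplace--Beltrami operator $\Delta_\Sp$. For $x\ne o$ we use the coordinates $t=\log|x|$ and $\omega=x/|x|$. Positive constants $c,C$ may change from line to line, and may depend on $d$ and on the configuration under study.

\subsection{The divisible sandpile}
We write $\Delta$ for the Laplacian on $\R^d$ and
\[
 Lu(x)=\sum_{y\sim x}\big(u(y)-u(x)\big)
\]
for the Laplacian on $\Z^d$. A configuration is a function $s:\Z^d\to\R$. Parallel toppling is the evolution $s_0=s$, $s_{n+1}=s_n+\frac1{2d}L(s_n-1)_+$. The emitted mass $\sum_n(s_n(x)-1)_+$ is either finite for all $x$ or infinite for all $x$. We say accordingly that $s$ stabilises or explodes. The least action principle \cite[Section~2]{LMPU} states that
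\begin{equation}\label{eq-lap}
 s\text{ stabilises}\iff\text{there is }u:\Z^d\to[0,\infty)\text{ with }s+Lu\le1.
\end{equation}
In particular, removing mass preserves stabilisation. Also, if $u\ge0$ and $s+Lu$ stabilises, then so does $s$.

\subsection{Angular densities and test functions}

\begin{definition}
A configuration $s\ge0$ has \emph{angular density} $\sigma$, a finite measure on $\Sp$, if
\begin{equation}\label{eq-density}
 \lim_{R\to\infty}R^{-d}\sum_{x\in\Z^d}s(x)f(x/R)=\int_0^\infty\!\!\int_\Sp f(r\omega)\,\sigma(\mathrm d\omega)\,r^{d-1}\dd r
\end{equation}
for every continuous $f$ with compact support in $\R^d\setminus\{o\}$.
\end{definition}

We identify an integrable function $\sigma$ with the measure $\sigma\dd\omega$. Put $A=\Delta_\Sp+2d$. In the coordinates $(t,\omega)$ we have
\begin{align}
 \Delta\big(|x|^2\varphi\big)&=\big(\partial_t^2+(d+2)\partial_t+A\big)\varphi,\label{eq-primal}\\
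 \Delta\big(|x|^{-d}H\big)&=|x|^{-d-2}\big(\partial_t^2-(d+2)\partial_t+A\big)H.\label{eq-dual}
\end{align}
Let $\K$ be the set of continuous functions $h\ge0$ on $\Sp$, not identically zero, with $Ah\ge0$ in the sense of distributions. Define
\[
 \Lambda(\sigma)=\sup_{h\in\K}\frac{\int h\dd\sigma}{\int h\dd\omega}.
\]
For $h\in\K$, the functions $e^{\tau\Delta_\Sp}h$ are real analytic, belong to $\K$, and converge uniformly to $h$ as $\tau\downarrow0$. Thus the supremum may be restricted to analytic $h$.

\subsection{The critical cap}
Fix any unit vector $e\in\R^d$, and let $\theta\in[0,\pi]$ be the angle with $e$. Set
\[
 \psi(\theta)=d\cos^2\theta-1,\qquad \theta_*=\arccos(1/\sqrt d),\qquad w(\theta)=\sin^{d-2}\theta.
\]
On functions of $\theta$ we have $Ay=w^{-1}(wy')'+2dy$. The function $\psi$ satisfies $A\psi=0$, and $\theta_*$ is its only zero in $[0,\pi/2]$. Hence
\[
 h_e=\psi\,\1_{\{\theta\le\theta_*\}}
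\]
belongs to $\K$, since near its support it is the maximum of the two solutions $\psi$ and $0$. Since $\psi w$ is the derivative of $\cos\theta\sin^{d-1}\theta$,
\begin{equation}\label{eq-primitive}
 \int_0^\beta\psi w\dd\theta=\cos\beta\,\sin^{d-1}\beta.
\end{equation}
We define
\[
 I=\int_0^{\theta_*}\psi w\dd\theta,\qquad J=\int_0^{\theta_*}\psi^2w\dd\theta,\qquad
 \kappa_d=\frac{4d(d-1)I^2}{(d+2)^2J^2}.
\]
For $d=2$ these values are $I=1/2$, $J=\pi/8$ and $\kappa_2=8/\pi^2$.

\section{Results}\label{sec-res}

\subsection{Configurations with an angular density}

\begin{theorem}\label{thm-angular}
Let $s:\Z^d\to[0,\infty)$ have angular density $\sigma$. If $\Lambda(\sigma)<1$, then $s$ stabilises. If $\Lambda(\sigma)>1$, then $s$ explodes.
\end{theorem}

The configuration may be unbounded and $\sigma$ may be singular. The next result gives explicit bounds on $\Lambda$, which agree for symmetric decreasing profiles.

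\begin{proposition}\label{prop-bounds}
Let $\sigma\ge0$ be integrable on $\Sp$. Let $\sigma^*$ be the nonincreasing function of $\theta$ that is equimeasurable with $\sigma$. Then
\[
 \sup_{e'\in\Sp}\frac{\int\sigma h_{e'}\dd\omega}{\int h_{e'}\dd\omega}\le\Lambda(\sigma)\le\frac{\int\sigma^*h_e\dd\omega}{\int h_e\dd\omega}.
\]
\end{proposition}

Thus, among cones of a given solid angle, a round cone has the lowest threshold.

\subsection{The critical window}
We call $\sigma:[0,\pi]\to[0,\infty)$ a \emph{critical profile} if it is nonincreasing, vanishes on $(\theta_*,\pi]$, and satisfies
\begin{equation}\label{eq-critical}
 \int_0^{\theta_*}\sigma\psi w\dd\theta=I.
\end{equation}
By Proposition~\ref{prop-bounds}, such a profile has $\Lambda(\sigma)=1$. Recall that $z''+qz=0$ is called \emph{non-oscillatory} if it has a solution that is positive for all large $t$. Otherwise it is \emph{oscillatory}, and every solution has arbitrarily large zeros.

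\begin{theorem}\label{thm-window}
Let $\sigma$ be a critical profile. Let $\eps:[0,\infty)\to[0,\infty)$ be nonincreasing, and suppose that $t^2\eps(t)$ has a limit in $[0,\infty]$. Let
\[
 s(x)=\sigma(\theta(x))\big(1+\eps(\log|x|)\big),\qquad x\ne o,
\]
with $s(o)\ge0$ arbitrary. Then $s$ stabilises if and only if the equation
\begin{equation}\label{eq-ode}
 z''(t)+\kappa_d\,\eps(t)z(t)=0
\end{equation}
is non-oscillatory.
\end{theorem}

The criterion depends neither on the critical profile nor on the direction of the axis relative to the lattice.

\begin{remark}\label{rem-kneser}
The equation $z''+ct^{-2}z=0$ is non-oscillatory exactly when $c\le1/4$; see \cite[Chapter~XI]{Ha}. So a relative excess $c/\log^2|x|$ at infinity can be stabilised if and only if $c\le1/(4\kappa_d)$. In the plane this constant is $\pi^2/32$. The theorem also resolves finer corrections. If
\[
 \eps(t)=\frac1{4\kappa_dt^2}\Big(1+\frac c{\log^2t}\Big)
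\]
for large $t$, the substitution $z(t)=\sqrt t\,y(\log t)$ shows that $s$ stabilises if and only if $c\le1$.
\end{remark}

\subsection{Round cones}
For $\beta\in(0,\pi)$ let $\Gamma_\beta=\{x\in\Z^d:x\cdot e\ge|x|\cos\beta\}$, and put
\[
 m_\beta=\begin{cases}\dfrac{(d-1)^{(d-1)/2}}{d^{d/2}\cos\beta\,\sin^{d-1}\beta},&\text{if }\beta\le\theta_*,\\[3mm]1,&\text{if }\beta>\theta_*.\end{cases}
\]

\begin{theorem}\label{thm-cones}
Let $m,k\ge0$.
\begin{enumerate}
\item The configuration $m\1_{\Gamma_\beta}$ stabilises if and only if $m\le m_\beta$. In particular, for $0<a\le1$, the planar configuration $m\1_{\mathcal C_a}$ stabilises if and only if $2ma/(1+a^2)\le1$.
\item The planar configuration $kx_1\1_{\{x_1>0,\,x_2=0\}}$ stabilises if and only if $k\le1$.
\end{enumerate}
\end{theorem}

\begin{remark}
No single series $\sum_xF_x(s(x))$ with nonnegative terms converges exactly for the stabilising configurations. Indeed, $s_\pm(x)=1\pm(-1)^{x_1}$ both stabilise, as one sees by taking $u=s_\pm/4$ in \eqref{eq-lap}. The configurations $2\cdot\1_{\{x_2\ge0\}}$ and $2\cdot\1_{\{x_2<0\}}$ both explode by Theorem~\ref{thm-angular}. At every site, each of these two pairs takes the values $0$ and $2$, so the two pairs of series have the same sum.
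\end{remark}

\section{Proofs}\label{sec-proofs}

\subsection{Estimates on the lattice}
To prove stabilisation we construct a function $u$ as in \eqref{eq-lap}. To prove explosion we use summation by parts: if $s+Lu\le1$, then
\begin{equation}\label{eq-parts}
 \sum_x(1-s(x))G(x)\ge\sum_xu(x)LG(x)
\end{equation}
for every finitely supported $G\ge0$. We pass between $L$ and $\Delta$ using Taylor's formula,
\begin{equation}\label{eq-taylor}
 |LF(x)-\Delta F(x)|\le C\sup_{|y-x|\le1}|D^3F(y)|.
\end{equation}

\begin{lemma}\label{lem-growth}
If $u\ge0$ and $Lu\le1$, then $\sum_{|x|\le R}u(x)\le C(1+u(o))R^{d+2}$ for $R\ge1$.
\end{lemma}

\begin{proof}
Let $X_n$ be the lazy random walk from $o$, with transition operator $1+L/(4d)$. Then $\mathbb E\,u(X_n)\le u(o)+n/(4d)$. By the local limit theorem, $\mathbb P(X_n=x)\ge cn^{-d/2}$ for $|x|\le\sqrt n$. Take $n=\lceil R^2\rceil$.
\end{proof}

\begin{lemma}\label{lem-finite}
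Suppose that $s\le1$ outside a finite set, and that for some $\delta>0$ we have $s\le1-\delta$ at infinitely many sites. Then $s$ stabilises.
\end{lemma}

\begin{proof}
Only finitely many sites topple before time $n$, so $\sum_x(s_n-s)(x)=0$. Consequently
\[
 \sum_x\big(\min\{s_n(x),1\}-\min\{s(x),1\}\big)\le\sum_x(s(x)-1)_+<\infty.
\]
The terms on the left are nonnegative and nondecreasing in $n$. A site with $s(x)\le1-\delta$ contributes at least $\delta$ once it has toppled. Hence some site never topples, and $s$ does not explode.
\end{proof}

We will also use the shape theorem of Levine and Peres \cite{LP}. Let $v_d$ be the volume of the unit ball. If mass $v_dr^d$ is placed at $o$, then after stabilisation all sites with positive mass lie within distance $r+C_d$ of $o$. Dividing the odometer by the total mass, we obtain for each $r\ge1$ a function $U_r\ge0$, supported in $\{|x|\le r+C_d\}$, such that
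\begin{equation}\label{eq-spread}
 \1_{\{o\}}+LU_r\le\frac{\1_{\{|x|\le r+C_d\}}}{v_dr^d}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm-angular}}

\subsubsection{Explosion}
Suppose that $\Lambda(\sigma)>1$ and that $u$ is as in \eqref{eq-lap}. Choose a smooth $h\in\K$ with $\int h\dd\sigma>\int h\dd\omega$. Choose a smooth $\zeta\ge0$, supported in $(-1,1)$, with $\sum_{j\in\Z}\zeta(t-j)=1$. Set
\[
 G_N(x)=|x|^{-d}h(\omega)\sum_{j=3}^N\zeta(t-j).
\]
By \eqref{eq-density} with $R=e^j$, the contribution of the $j$-th term to $\sum_x(1-s)G_N$ tends to $\int h\dd\omega-\int h\dd\sigma<0$. So $\sum_x(1-s)G_N\to-\infty$ as $N\to\infty$.

On the other hand, $Ah\ge0$. By \eqref{eq-dual} and \eqref{eq-taylor}, we have $LG_N\ge-C|x|^{-d-3}$ for $x\ne o$, except in the shells $|t-3|\le2$ and $|t-N|\le2$. In those shells $LG_N\ge-C|x|^{-d-2}$. Lemma~\ref{lem-growth} shows that $\sum_xu\,LG_N$ is bounded below uniformly in $N$. This contradicts \eqref{eq-parts}.

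\subsubsection{Stabilisation}
Suppose that $\Lambda(\sigma)<1$. We first smooth the configuration. Fix a small $\delta>0$ and a large $R_0$, and put
\[
 u_1(x)=\sum_{|y|\ge R_0}s(y)\,U_{\delta|y|}(x-y).
\]
For each $x$ this sum has finitely many nonzero terms. Let $k_0$ be continuous and nonincreasing, equal to $1/(v_d\delta^d)$ on $[0,\delta+\delta^2]$ and to zero on $[\delta+2\delta^2,\infty)$. Let $k(x,y)=|y|^{-d}k_0(|x-y|/|y|)$. For large $|x|$, \eqref{eq-spread} and \eqref{eq-density} give
\begin{equation}\label{eq-smoothed}
 s(x)+Lu_1(x)\le\sum_{y\neq o}s(y)k(x,y)=\tilde\sigma(x/|x|)+o(1),
\end{equation}
where
\[
 \tilde\sigma(\omega)=\int_\Sp K(\omega,\omega')\,\sigma(\mathrm d\omega'),\qquad K(\omega,\omega')=\int_0^\infty k(\omega,r\omega')r^{d-1}\dd r.
\]
The error is uniform in the direction of $x$. Indeed, the functions $k(\omega,\cdot)$ are uniformly bounded, equicontinuous, and supported in a fixed annulus.

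The kernel $K$ is continuous and nonnegative, and depends only on $\omega\cdot\omega'$. The associated operator is therefore symmetric and commutes with $\Delta_\Sp$, so it preserves $\K$. Moreover $K1=1+O(\delta)$. For $h\in\K$ we get
\[
 \int h\tilde\sigma\dd\omega=\int Kh\dd\sigma\le(1+O(\delta))\Lambda(\sigma)\int h\dd\omega.
\]
We may thus choose $\delta$ and $\lambda$ such that $\Lambda(\tilde\sigma)<\lambda<1$.

We claim that there is a smooth $\varphi\ge0$ on $\Sp$ with $A\varphi<\lambda-\tilde\sigma$. If not, $\lambda-\tilde\sigma$ lies outside the open convex cone
\[
 \{A\varphi+g:\ \varphi\in C^\infty(\Sp),\ \varphi\ge0,\ g\in C(\Sp),\ g>0\}\subset C(\Sp).
\]
By the Hahn--Banach theorem, there is a nonzero measure $\nu\ge0$ with $A\nu\ge0$ and $\int(\lambda-\tilde\sigma)\dd\nu\le0$. But $e^{\tau\Delta_\Sp}\nu\in\K$, so
\[
 \int(\lambda-\tilde\sigma)\,e^{\tau\Delta_\Sp}\nu\dd\omega\ge\big(\lambda-\Lambda(\tilde\sigma)\big)\nu(\Sp)>0.
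\]
Letting $\tau\downarrow0$ gives a contradiction and proves the claim.

Let $u_2(x)=|x|^2\varphi(\omega)$, with $u_2(o)=0$. By \eqref{eq-primal}, \eqref{eq-taylor} and \eqref{eq-smoothed}, we have $s+L(u_1+u_2)\le\lambda+o(1)$ at infinity. This configuration stabilises by Lemma~\ref{lem-finite}, and hence so does $s$.\qed

\subsection{Proof of Proposition~\ref{prop-bounds}}
The lower bound holds because $h_{e'}\in\K$. For the upper bound we use the level set method of Talenti \cite{Ta} and Chiti \cite{Ch}. Let $h\in\K$ be analytic. Let $V(v)$ be the supremum of $\int_Eh\dd\omega$ over sets $E$ of measure $v$. Define $V_0$ in the same way from $h_e$, and let $v_*$ be the measure of the cap $\{\theta\le\theta_*\}$. We claim that $V/V_0$ is nondecreasing.

If $h$ is constant, this follows from the concavity of $V_0$. Otherwise $h$ has null level sets and finitely many critical values. Then $V$ is concave, $C^1$ and piecewise $C^2$. Let $P(v)$ be the perimeter of a cap of measure $v$. If $\lambda$ is a regular value of $h$ and $v=|\{h>\lambda\}|$, then
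\[
 2dV(v)\ge-\int_{\{h>\lambda\}}\Delta_\Sp h=\int_{\{h=\lambda\}}|\nabla h|\ge\frac{P(v)^2}{\int_{\{h=\lambda\}}|\nabla h|^{-1}}=-P(v)^2V''(v).
\]
Here we used Cauchy--Schwarz, the isoperimetric inequality on the sphere and the coarea formula. For $V_0$ there is equality throughout when $0<v<v_*$. So $V'V_0-VV_0'$ is nondecreasing on $(0,v_*)$, and it tends to zero as $v\downarrow0$. This proves the claim on $(0,v_*]$. For $v\ge v_*$ the claim holds because $V_0$ is constant.

It follows that $V(v)/\int h\le V_0(v)/\int h_e$ for all $v$. Therefore
\[
 \frac{\int\sigma h}{\int h}\le\int_0^\infty\frac{V(|\{\sigma>\lambda\}|)}{\int h}\dd\lambda\le\int_0^\infty\frac{V_0(|\{\sigma>\lambda\}|)}{\int h_e}\dd\lambda=\frac{\int\sigma^*h_e}{\int h_e}.
\]
Taking the supremum over $h$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm-window}}
We first reduce to a smooth coefficient in \eqref{eq-ode}, leaving a margin of $t^{-9/4}$ to absorb errors. A positive solution of the equation will then give a function $u$ for \eqref{eq-lap}. A solution with two zeros will give a test function for \eqref{eq-parts}.

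\subsubsection{Reduction to a smooth coefficient}
Write $\kappa=\kappa_d$ and $\ell=\lim t^2\kappa\eps(t)$. We may assume that
\begin{equation}\label{eq-quarter}
 \ell=1/4.
\end{equation}
Indeed, if $\ell<1/4$, we can increase $\eps$ to a nonincreasing function equal to $1/(4\kappa t^2)$ for large $t$. Both the old and the new equation are non-oscillatory, by Sturm comparison, and it suffices to stabilise the larger configuration. If $\ell>1/4$, we can decrease $\eps$ to a nonincreasing function equal to $(1+2/\log^2t)/(4\kappa t^2)$ for large $t$. Both equations are then oscillatory, by the substitution in Remark~\ref{rem-kneser}, and it suffices to show that the smaller configuration explodes.

The next lemma is a standard kind of perturbation result. We include its proof.

\begin{lemma}\label{lem-ode}
Let $q_1,q_2$ be locally bounded and measurable on a half-line. Suppose that $t^2q_i(t)\to1/4$ and $\int^\infty t^{9/8}|q_1-q_2|\dd t<\infty$. If $z''+q_1z=0$ is non-oscillatory, then each of its eventually positive solutions satisfies $tz'/z\to1/2$, and $z''+q_2z=0$ is also non-oscillatory.
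\end{lemma}

\begin{proof}
An eventually positive solution is eventually concave, and hence eventually nondecreasing. So $y=tz'/z$ is nonnegative for large $t$, and
\[
 ty'=-(y-\tfrac12)^2+\tfrac14-t^2q_1.
\]
Fix $\delta>0$. For large $t$ we have $ty'\le-\delta^2/2$ whenever $|y-\frac12|\ge\delta$. Thus $y$ cannot fall below $\frac12-\delta$, since it would later become negative. It also eventually stays below $\frac12+\delta$. Hence $y\to\frac12$ and $z=t^{1/2+o(1)}$.

Fix such a solution $z$ and a large $t_0$. Then $z_1=z\,(1+\int_{t_0}^tz^{-2})$ is a positive solution with $\int^\infty z_1^{-2}<\infty$. Another positive solution is $z_0=z_1\int_t^\infty z_1^{-2}$. By the first part, $z_0z_1=t^{1+o(1)}$. On bounded continuous functions on $[T,\infty)$, consider the equation
\[
 f(t)=1+\int_t^\infty z_1(\tau)^{-2}\int_T^\tau(q_2-q_1)(r)\,z_1(r)^2f(r)\dd r\dd\tau.
\]
The integral operator has norm at most $\int_T^\infty|q_2-q_1|z_0z_1$, which is below $1/3$ for large $T$. So there is a solution with $|f-1|\le1/2$. Differentiation shows that $z_1f$ is a positive solution of $z''+q_2z=0$.
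\end{proof}

Fix a smooth probability density $\eta$ supported in $[1,2]$. For large $t$ put
\[
 \eps^\pm(t)=\int\eps(t\mp y\sqrt t)\,\eta(y)\dd y.
\]
Then $\eps^-\le\eps\le\eps^+$ and $t^2\kappa\eps^\pm\to1/4$. Changing variables and differentiating the kernel gives
\begin{equation}\label{eq-epsder}
 (\eps^\pm)^{(j)}(t)=O(t^{-2-j/2}),\qquad j\ge0.
\end{equation}
With $r=2\sqrt{2T}$, monotonicity gives
\[
 \int_T^{2T}(\eps^+-\eps^-)\dd t\le\int_T^{2T}\big(\eps(t-r)-\eps(t+r)\big)\dd t\le2r\,\eps(T-r)=O(T^{-3/2}).
\]
Define
\[
 q^+=\kappa\eps^++t^{-9/4},\qquad q^-=\kappa\eps^--t^{-9/4}.
\]
By Lemma~\ref{lem-ode}, the equations with coefficients $q^-$, $\kappa\eps$ and $q^+$ are either all oscillatory or all non-oscillatory.

\subsubsection{The angular equation}
For bounded $f$ on $[0,\pi/2]$, let $y=\cR f$ solve the Volterra equation
\[
 y(0)=0,\qquad y'(\theta)=\frac1{w(\theta)}\int_0^\theta(f-2dy)\,w.
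\]
Since $w$ is nondecreasing on this interval, Gronwall's inequality gives
\begin{equation}\label{eq-R}
 \|\cR f\|_\infty+\|(\cR f)'\|_\infty\le C\int_0^{\pi/2}|f|\dd\theta.
\end{equation}
As a function on the hemisphere, $y$ is $C^1$ and solves $Ay=f$ weakly. If $f$ is smooth on the hemisphere, elliptic regularity shows that $y$ is smooth. It also bounds the $C^3$ norm of $y$ on any smaller cap by a constant times the $C^2$ norm of $f$.

For any function $y$ of the form $\cR f+\lambda\psi$ with $\lambda\in\R$, we have the Wronskian identity
\begin{equation}\label{eq-wronskian}
 w(\psi y'-\psi'y)(\theta)=\int_0^\theta\psi\,(Ay)\,w.
\end{equation}
Put $p=-\psi'(\theta_*)=2\sqrt{d-1}$ and $w_*=w(\theta_*)$. At $\theta=\theta_*$ the identity becomes
\begin{equation}\label{eq-green}
 w_*p\,y(\theta_*)=\int_0^{\theta_*}\psi\,(Ay)\,w.
\end{equation}
By \eqref{eq-primitive}, $w_*p=2dI$. The definition of $\kappa$ can therefore be written as
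\begin{equation}\label{eq-gamma}
 \gamma:=\frac I\kappa=\frac{2(d+2)^2J^2}{w_*p^3}.
\end{equation}

\subsubsection{Stabilisation in the non-oscillatory case}
Write $\xi=\theta-\theta_*$. All estimates in this part are for large $t$.

\smallskip\noindent\emph{Step 1: the unperturbed profile.}
Let $\varphi_0$ be $\cR(1-\sigma)$ plus the multiple of $\psi$ for which $\varphi_0'(\theta_*)=0$. By \eqref{eq-critical} and \eqref{eq-green}, we also have $\varphi_0(\theta_*)=0$. The function $1-\sigma$ is nondecreasing, so \eqref{eq-critical} implies $\int_0^\theta(1-\sigma)\psi w\le0$ for $\theta\le\theta_*$. By \eqref{eq-wronskian}, $\varphi_0/\psi$ is nonincreasing on $[0,\theta_*)$, and it tends to zero at $\theta_*$. Beyond $\theta_*$ we have $A\varphi_0=1$. Thus
\begin{equation}\label{eq-phi0}
 \varphi_0\ge0\quad\text{for }\xi\le0,\qquad\varphi_0=\tfrac12\xi^2+O(\xi^3)\quad\text{for }\xi\ge0.
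\end{equation}
Fix $\xi_0>0$ so small that $\theta_*+4\xi_0<\pi/2$, that $2d\xi_0^2\le1/2$, and that
\begin{equation}\label{eq-xi0}
 \xi^2/3\le\varphi_0\le\xi^2\qquad\text{for }0\le\xi\le3\xi_0.
\end{equation}

\smallskip\noindent\emph{Step 2: a supersolution near the cap.}
Let $z$ be an eventually positive solution of $z''+q^+z=0$, and set
\[
 B=\frac{z'}z,\qquad b=\frac{\gamma B}{(d+2)J}.
\]
Then $B'=-B^2-q^+$. By Lemma~\ref{lem-ode} and \eqref{eq-epsder}, we have $B\sim1/(2t)$, $B'=O(t^{-2})$, and $B^{(j)}=O(t^{-5/2})$ for $j\ge2$.

Extend $\sigma$ by the value $\sigma(0)$ to negative arguments, and let
\[
 \sigma_t(\theta)=\int\sigma(\theta-t^{-3}y)\,\eta(y)\dd y\ge\sigma(\theta).
\]
This function is constant for $\theta<t^{-3}$. It is therefore smooth in $(t,\omega)$, and each derivative is bounded by a power of $t$. Moreover
\begin{equation}\label{eq-sigmat}
 \int_0^{\pi/2}\big|\partial_t^j(\sigma_t-\sigma)\big|\dd\theta=O(t^{-3}),\qquad j=0,1,2.
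\end{equation}
For the indicator of a cap, this holds because the integrand is bounded and supported on an interval of length $2t^{-3}$. The general case follows by integrating over the level sets of $\sigma$.

Define $\varphi(t,\theta)=\varphi_0(\theta)+b(t)\psi(\theta)+g(t,\theta)$, where
\[
 g=\cR\Big(\sigma-\sigma_t-\eps^+\sigma_t-(d+2)b'\psi-\frac{t^{-9/4}}{2\kappa}\Big).
\]
By \eqref{eq-epsder}, \eqref{eq-R} and \eqref{eq-sigmat},
\begin{equation}\label{eq-g}
 |g|+|\partial_\theta g|=O(t^{-2}),\qquad|\partial_tg|+|\partial_t^2g|=O(t^{-5/2}).
\end{equation}
Consequently \eqref{eq-primal} gives
\[
 \Delta(|x|^2\varphi)=1-\sigma_t(1+\eps^+)-\frac{t^{-9/4}}{2\kappa}+O(t^{-5/2}).
\]
On $\{\xi\le4\xi_0\}$, the derivatives of $\varphi$ up to order three are bounded by a power of $t$. So the error in \eqref{eq-taylor} is $O(t^Ce^{-t})$, and
\begin{equation}\label{eq-super}
 s+L(|x|^2\varphi)\le1\qquad\text{for }\xi\le3\xi_0\text{ and large }|x|.
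\end{equation}

\smallskip\noindent\emph{Step 3: positivity.}
By \eqref{eq-green}, \eqref{eq-critical} and the equation for $B$,
\[
 w_*p\,g(t,\theta_*)=-I\eps^+-\gamma B'-\frac\gamma2t^{-9/4}+O(t^{-3})=\gamma B^2+\frac\gamma2t^{-9/4}+O(t^{-3}).
\]
By \eqref{eq-gamma}, $\gamma B^2=w_*p^3b^2/2$. Hence
\begin{equation}\label{eq-margin}
 g(t,\theta_*)\ge\tfrac12p^2b^2+ct^{-9/4}.
\end{equation}
We check that $\varphi\ge0$ for $\xi\le3\xi_0$, using \eqref{eq-phi0}, \eqref{eq-xi0}, \eqref{eq-g} and \eqref{eq-margin}. If $\xi\le0$, then $\psi\ge c|\xi|$, so
\[
 \varphi\ge g(t,\theta_*)+(ct^{-1}-Ct^{-2})|\xi|>0.
\]
If $M/t\le\xi\le3\xi_0$ for a sufficiently large constant $M$, then
\[
 \varphi\ge\xi^2/3-C\xi t^{-1}-Ct^{-2}>0.
\]
Finally, if $0\le\xi\le M/t$, then
\[
 \varphi=\tfrac12\xi^2-pb\,\xi+g(t,\theta_*)+O(t^{-3})\ge\tfrac12(\xi-pb)^2+ct^{-9/4}-Ct^{-3}>0.
\]

\smallskip\noindent\emph{Step 4: extension to all directions.}
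Since $\varphi\to\varphi_0$ uniformly, \eqref{eq-xi0} shows that $\varphi<\xi_0^2$ for $0\le\xi\le\xi_0/2$ and that $\varphi>\xi_0^2$ for $2\xi_0\le\xi\le3\xi_0$. Set $u=0$ on a large ball, and outside it set
\[
 u(x)=|x|^2\times\begin{cases}\varphi,&\text{if }\xi\le0,\\\min\{\varphi,\xi_0^2\},&\text{if }0<\xi\le3\xi_0,\\\xi_0^2,&\text{if }\xi>3\xi_0.\end{cases}
\]
Then $u\ge0$. Let $x$ be a sufficiently distant site. If the definition selects $\varphi$ at $x$, then $\xi(x)<2\xi_0$ and $u\le|\cdot|^2\varphi$ at the neighbours of $x$. So $s(x)+Lu(x)\le1$ by \eqref{eq-super}. Otherwise $\xi(x)>\xi_0/2$, so $s(x)=0$ and $u\le\xi_0^2|\cdot|^2$ at the neighbours of $x$. Then $s(x)+Lu(x)\le2d\xi_0^2\le1/2$. The second case occurs at infinitely many sites. By Lemma~\ref{lem-finite}, $s+Lu$ stabilises, and hence so does $s$.

\subsubsection{Explosion in the oscillatory case}
Suppose that $u$ is as in \eqref{eq-lap}. Let $z$ be a solution of $z''+q^-z=0$ that is positive between two consecutive zeros $T<T'$. We may take $T$ arbitrarily large. The constants below may depend on $u$, but not on $z$, $T$ or $T'$.

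\smallskip\noindent\emph{Step 1: bounds on $z$.}
For $t\in[T,T']$ put
\[
 D(t)=\min\{t-T,T'-t\},\qquad N(t)=z^2+t^2z'^2,\qquad E=\int_T^{T'}Nt^{-5/2}\dd t.
\]
All errors will be $O(E)$. Two integrations by parts give
\[
 \int_T^{T'}t^{-1/2}z'^2\dd t=\int_T^{T'}\Big(t^{-1/2}q^-+\tfrac38t^{-5/2}\Big)z^2\dd t,
\]
and therefore
\begin{equation}\label{eq-E}
 E\le C\int_T^{T'}t^{-5/2}z^2\dd t.
\end{equation}

We have $0<q^-\le t^{-2}$. Sturm comparison gives $T'-T\ge\pi T$. Also $|N'|\le CN/t$, so $N$ varies by a bounded factor on each dyadic interval. It follows that
\begin{equation}\label{eq-ends}
 N(T)T^{-3/2}+N(T')T'^{-3/2}\le CE,\qquad z^2\le CND^2t^{-2}.
\end{equation}
The second bound is trivial if $D\ge t/2$. Otherwise it follows by integrating $z'$ from the nearest zero. Considering $D\ge\sqrt t$ and $1\le D<\sqrt t$ separately, we deduce that
\begin{equation}\label{eq-cubic}
 \int_{\{D\ge1\}}\frac{z^2}{D^3}\dd t\le CE+C\sum_{\tau\in\{T,T'\}}N(\tau)\frac{\log\tau}{\tau^2}\le CE.
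\end{equation}
Finally, $z$ is concave on $[T,T']$, so $|z'|\le z/D$.

Let $Z$ be the product of $z^2$ and a smooth cutoff that is supported in $[T,T']$, equals $1$ where $D\ge1$, and has derivatives bounded independently of $T,T'$. Fix a large constant $M$, to be chosen in Step~2. Where $D\ge M$, the equation for $z$ and \eqref{eq-epsder} give
\begin{equation}\label{eq-Zbulk}
 |Z'|\le C\min\Big\{\frac ZD,\frac Nt\Big\},\qquad|Z''|\le C\min\Big\{\frac Z{D^2},\frac N{t^2}\Big\},\qquad|Z^{(j)}|\le\frac{CN}{t^{5/2}}\quad(3\le j\le5),
\end{equation}
with $C$ independent of $M$. Where $D\le M$, \eqref{eq-ends} gives
\begin{equation}\label{eq-Zends}
 |Z^{(j)}|\le C_MNt^{-2}\qquad(0\le j\le5).
\end{equation}

\smallskip\noindent\emph{Step 2: the test function.}
Let $\psi_1=\cR((d+2)\psi)$ and $\psi_2=\cR((d+2)\psi_1-\psi)$. On the hemisphere put
\[
 H(t,\theta)=Z\psi+Z'\psi_1+Z''\psi_2.
\]
The choice of $\psi_1$ and $\psi_2$ gives
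\begin{equation}\label{eq-PH}
 \big(\partial_t^2-(d+2)\partial_t+A\big)H=Z'''\big(\psi_1-(d+2)\psi_2\big)+Z''''\psi_2.
\end{equation}
By \eqref{eq-Zbulk}, $H/Z$ is within $O(1/D)$ of $\psi$ in $C^1[0,\pi/2]$. Fix $\theta_1\in(\theta_*,\pi/2)$. If $M$ is large and $D\ge M$, then $H(t,\cdot)$ has exactly one zero $\theta_*+\delta(t)$, which is less than $\theta_1$. It is positive before this zero and negative after it. By \eqref{eq-green}, $\psi_1(\theta_*)=(d+2)J/(w_*p)$. Expanding around $\theta_*$, we find
\begin{equation}\label{eq-delta}
 \delta=\frac{2(d+2)J}{w_*p^2}\,\frac{z'}z+O(D^{-2}).
\end{equation}

Let $\chi(\theta)\ge0$ be smooth, equal to $1$ on $[0,\theta_1]$ and supported in $[0,\pi/2)$. Set
\[
 F(x)=|x|^{-d}\chi(\theta)H(t,\theta),\qquad G=F_+.
\]
Then $G$ has finite support on $\Z^d$, and $LG\ge\1_{\{F>0\}}LF$.

If $D\ge M$ and $F(x)>0$, then $\chi=1$ near $x$. So \eqref{eq-dual}, \eqref{eq-PH} and \eqref{eq-Zbulk} give $|\Delta F(x)|\le C|x|^{-d-2}Nt^{-5/2}$. If $D\le M$, then \eqref{eq-Zends} gives $|\Delta F(x)|\le C|x|^{-d-2}Nt^{-2}$. The error in \eqref{eq-taylor} is $O(|x|^{-d-3}N)$. By Lemma~\ref{lem-growth}, the sum of $u(x)|x|^{-d-2}$ over a shell $j\le t<j+1$ is bounded uniformly in $j$. Using \eqref{eq-parts} and \eqref{eq-ends}, we obtain
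\begin{equation}\label{eq-lower}
 \sum_x(1-s)G\ge-CE.
\end{equation}

\smallskip\noindent\emph{Step 3: evaluation of the sum.}
Replacing $\eps$ by $\eps^-$ can only increase the left side of \eqref{eq-lower}. We then replace the sum by an integral. On a shell $j\le t<j+1$, the functions $G$ and $\eps^-G$ are $O(Ne^{-dj})$, with Lipschitz constants $O(Ne^{-(d+1)j})$. The oscillations of $\sigma(\theta)$ on the unit cubes of the shell sum to $O(e^{(d-1)j})$, since the superlevel sets of $\sigma(\theta)$ are round cones. The error is thus $O(Ne^{-j})$ per shell, and $O(E)$ in total. The region $D\le M$ also contributes $O(E)$, by \eqref{eq-ends} and \eqref{eq-Zends}. In polar coordinates, \eqref{eq-lower} therefore yields
\begin{equation}\label{eq-integral}
 \int_{\{D\ge M\}}\int_0^{\theta_*+\delta}\big(1-\sigma-\eps^-\sigma\big)Hw\dd\theta\dd t\ge-CE.
\end{equation}

By \eqref{eq-critical}, there are real constants $c_1,c_2$ such that
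\[
 \int_0^{\theta_*}(1-\sigma)Hw\dd\theta=c_1Z'+c_2Z''.
\]
For either sign of $\delta$, moving the upper limit to $\theta_*+\delta$ adds the integral of $(1-\sigma)|H|w$ over the interval between the two limits. On that interval, $1-\sigma\le1$ and
\[
 |H|w=Zw_*p\,|\theta-\theta_*-\delta|\,\big(1+O(1/D)\big).
\]
By \eqref{eq-delta} and \eqref{eq-gamma}, the added term is at most
\[
 \tfrac12Zw_*p\,\delta^2+Cz^2D^{-3}\le\gamma z'^2+Cz^2D^{-3}.
\]
For the remaining term, the signs of $H$ together with \eqref{eq-critical} and \eqref{eq-Zbulk} give
\[
 \eps^-\int_0^{\theta_*+\delta}\sigma Hw\dd\theta\ge\eps^-\int_0^{\theta_*}\sigma Hw\dd\theta\ge I\eps^-z^2-CNt^{-3}.
\]

We insert these bounds into \eqref{eq-integral}. The terms $c_1Z'+c_2Z''$ integrate to boundary values, which are $O(E)$ by \eqref{eq-Zends} and \eqref{eq-ends}. The term $z^2D^{-3}$ is controlled by \eqref{eq-cubic}. Restoring the two end intervals costs another $O(E)$. Since $I=\gamma\kappa$, we arrive at
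\[
 \int_T^{T'}\big(z'^2-\kappa\eps^-z^2\big)\dd t\ge-CE.
\]
But $\int_T^{T'}z'^2=\int_T^{T'}q^-z^2$, so the left side equals $-\int_T^{T'}t^{-9/4}z^2$. By \eqref{eq-E},
\[
 \int_T^{T'}t^{-9/4}z^2\dd t\le C\int_T^{T'}t^{-5/2}z^2\dd t\le CT^{-1/4}\int_T^{T'}t^{-9/4}z^2\dd t.
\]
This is impossible for large $T$. Hence $s$ explodes, and Theorem~\ref{thm-window} is proved.\qed

\subsection{Proof of Theorem~\ref{thm-cones}}
The configuration $m\1_{\Gamma_\beta}$ has angular density $m\1_{\{\theta\le\beta\}}$. Testing with $h_e$ and using \eqref{eq-primitive} gives $\Lambda\ge m/m_\beta$. So it explodes for $m>m_\beta$, by Theorem~\ref{thm-angular}.

Now let $m\le m_\beta$. If $\beta>\theta_*$, the configuration is already stable. If $\beta\le\theta_*$, then $m_\beta\1_{[0,\beta]}$ is a critical profile. Theorem~\ref{thm-window} with $\eps=0$, together with monotonicity, shows that the configuration stabilises. For $d=2$ and $a=\tan\beta\le1$, we have $m_\beta=1/\sin2\beta=(1+a^2)/(2a)$. This proves (1).

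The configuration in (2) has angular density $k\delta_e$ with $e=(1,0)$. Since $h_e(e)=1$ and $\int h_e\dd\omega=1$, we have $\Lambda\ge k$. So it explodes for $k>1$. Stabilisation for $k\le1$ is known from \cite{LMPU}, and can be checked directly with $u(x)=\frac14(x_1-|x_2|)_+^2$. This function satisfies $Lu=1-x_1$ on the positive axis and $Lu\le1$ elsewhere.\qed

\begin{thebibliography}{99}

\bibitem{ALS} G.~Ascensi, Y.~Lyubarskii and K.~Seip. Phase space distribution of Gabor expansions. \emph{Appl. Comput. Harmon. Anal.} 26 (2009), 277--282.

\bibitem{BP} A.~Bou-Rabee and C.~Panagiotis. Quantitative explosion and percolation of the divisible sandpile. arXiv:2609.02829.

\bibitem{BPS} A.~Bou-Rabee, Y.~Peres and E.~Sava-Huss. Divisible sandpiles via random walks in random scenery. arXiv:2604.13968.

\bibitem{Bu} D.~L.~Burkholder. Exit times of Brownian motion, harmonic majorization, and Hardy spaces. \emph{Adv. Math.} 26 (1977), 182--205.

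\bibitem{Ch} G.~Chiti. A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators. \emph{Z. Angew. Math. Phys.} 33 (1982), 143--148.

\bibitem{Ha} P.~Hartman. \emph{Ordinary Differential Equations}. Wiley, 1964.

\bibitem{Kh} B.~N.~Khabibullin. Sets of uniqueness in spaces of entire functions of a single variable. \emph{Math. USSR-Izv.} 39 (1992), 1063--1084.

\bibitem{KLV} J.~R.~King, A.~A.~Lacey and J.~L.~V\'azquez. Persistence of corners in free boundaries in Hele-Shaw flow. \emph{European J. Appl. Math.} 6 (1995), 455--490.

\bibitem{Ko1} A.~Kononova. Uniqueness sets with angular density for spaces of entire functions, I. Basics. arXiv:2503.07225.

\bibitem{Ko3} A.~Kononova. Uniqueness sets with angular density for spaces of entire functions, III: how to minimize the type. arXiv:2605.20380.

\bibitem{Levin} B.~Ya.~Levin. \emph{Distribution of Zeros of Entire Functions}. Revised edition, Amer. Math. Soc., 1980.

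\bibitem{LMPU} L.~Levine, M.~Murugan, Y.~Peres and B.~E.~Ugurcan. The divisible sandpile at critical density. \emph{Ann. Henri Poincar\'e} 17 (2016), 1677--1711. arXiv:1501.07258.

\bibitem{LP} L.~Levine and Y.~Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.} 30 (2009), 1--27.

\bibitem{Sakai} M.~Sakai. Small modifications of quadrature domains. \emph{Mem. Amer. Math. Soc.} 206 (2010), no.~969.

\bibitem{Ta} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 3 (1976), 697--718.

\end{thebibliography}

\end{document}
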